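\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ex}{{\rm e}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}
\title[The strength of a fibre bundle under local load sharing]{Precise asymptotics for the strength of a fibre bundle under local load sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that a Harlow--Phoenix fibre bundle with local load sharing fails under a small load. The result is uniform in the size of the bundle and covers Weibull fibres of every shape as well as gamma and uniform fibres. It identifies the lower tail of the characteristic distribution function in the weakest-link law. As an application we prove a Gumbel limit theorem for the strength.
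\end{abstract}
\maketitle

\section{Introduction}
Let $n$ fibres with iid strengths $X_1,\ldots,X_n$ and common distribution function $F$ be arranged on a circle, and apply the load $x>0$ to each of them. An intact fibre carries the load $K_r\,x$, where $r$ is the total number of fibres in the runs of broken fibres adjacent to it and $(K_r)_{r\ge0}$ is a given increasing sequence. A fibre breaks when its load reaches its strength. Loads only increase, so the final state does not depend on the order in which overloaded fibres break. The {\em strength} of the bundle is
\begin{equation}\label{eq:strength}
S_n=\min\{x:\mbox{all $n$ fibres break under the load $x$}\}\,.
\end{equation}

\subsection{Load-sharing rules}
If all surviving fibres share the load equally, the strength per fibre is asymptotically normal with a positive mean. This is the theorem of Daniels \cite{daniels}. In a composite material, however, the load of a broken fibre goes mostly to its neighbours. The standard model for this effect is the {\em local load-sharing rule} of Harlow and Phoenix \cite{hp78},
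\begin{equation}\label{eq:hp}
K_r=1+r/2\,.
\end{equation}
Another classical choice is given by the shear-lag factors of Hedgepeth \cite{hedgepeth},
\begin{equation}\label{eq:hedge}
K_r=\prod_{j=1}^r\frac{2j+2}{2j+1}\,.
\end{equation}
For surveys we refer to \cite{alava,pradhan}.

\subsection{The weakest-link problem}\label{subsec:problem}
On the basis of exact computations and bounds, Harlow and Phoenix \cite{hp78,hp81} proposed the {\em weakest-link law}
\begin{equation}\label{eq:wl}
\P(S_n\le x)\approx 1-(1-W(x))^n\,.
\end{equation}
The function $W$ is called the {\em characteristic distribution function}. A large bundle fails at a small load. Therefore its strength is governed by the behaviour of $W(x)$ as $x\downarrow0$, and one needs \eqref{eq:wl} when $x\downarrow 0$ and $n\to\infty$ simultaneously.

Approximations and limit theorems based on clusters of adjacent breaks were developed by Smith \cite{smith80,smith83}; see also Harlow, Smith and Taylor \cite{hst}. Kuo and Phoenix \cite{kuo} used recursions to obtain a version of \eqref{eq:wl} at a fixed load, with $W$ defined implicitly. Under \eqref{eq:hp}, numerical recursions and approximate calculations indicate that $S_n$ has the order $1/\log n$; see \cite{leath,zhang,kloster}. Closest to our work is that of Mahesh and Phoenix \cite{mahesh}. For power-law $F$ they used the Chen--Stein method to bound the strength distribution from above and below by two distributions of weakest-link form. To our knowledge, neither an asymptotic equivalent of $W$ nor the limit law of $S_n$ has been established.

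\subsection{Goals of this paper}
We solve both problems. For example, under \eqref{eq:hp} and for standard exponential strengths we show that
\[
W(x)\sim C\,x^{-1/2}\exp\Big(-\frac{\pi^2}{3x}+\pi\sqrt{\frac2x}\,\Big)\,,\qquad x\downarrow0\,,
\]
and that
\[
\frac{\pi^2}{3S_n}-\log n-\sqrt{6\log n}-\frac12\log\log n
\]
converges in distribution to a shifted Gumbel law. The constant $C>0$ is obtained as a limit; we do not have a closed form for it.

The conditions are introduced in Section~\ref{sec:prelim} and the main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:appl} we deduce the limit law. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs. They show that failure is caused by a single large crack. The probability of such a crack satisfies a three-term recurrence, up to two error terms which come from secondary cracks and cancel to leading order.

Several ideas are borrowed from bootstrap percolation. Our collapsing intervals are the internally spanned sets of Aizenman and Lebowitz \cite{al}, and Lemma~\ref{lem:apriori} uses a simple form of the hierarchies of Holroyd \cite{holroyd}. The comparison with growth from a single nucleus is in the spirit of Hartarsky and Teixeira \cite{ht}. The recurrence is solved by a discrete version of the Liouville--Green method; see \cite{olver}.

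\section{Preliminaries}\label{sec:prelim}
\subsection{Condition {\bf (C)}}
We work under the following assumptions.
\begin{enumerate}
\item[$\bf C_1$] There are $\kappa,\theta>0$ and $a\in\mathbb R$ such that $K_r=\kappa\,t_r^\theta$, where $0<t_0<t_1<\cdots$ and $t_r=r+a+O(1/r)$.
\item[$\bf C_2$] The distribution function $G(u)=F(u^\theta)$, $u\ge0$, is continuous, with right endpoint $u_+\le\infty$. The function $\eta=G'/G$ is positive and twice continuously differentiable on $(0,u_+)$. For some $\alpha,c_0>0$, as $u\downarrow0$,
\[
G(u)\sim c_0u^\alpha,\quad \eta(u)\sim\alpha/u,\quad(\log\eta)'(u)=O(u^{-1}),\quad(\log\eta)''(u)=O(u^{-2})\,.
\]
\item[$\bf C_3$] One of the following holds.
\begin{enumerate}
\item[(a)] $u_+=\infty$, and for some $\nu,\beta>0$, as $u\to\infty$,
\[
(\log\eta)'(u)\sim-\nu\beta u^{\beta-1}\,,\qquad(\log\eta)''(u)=O(u^{\beta-2})\,.
\]
\item[(b)] $u_+<\infty$, and $\eta$ has a positive $C^2$ extension to $(0,u_+]$. In this case we set $\eta(u)=0$ for $u>u_+$.
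\end{enumerate}
\end{enumerate}
Under {\bf (C)} the constants
\[
\lambda=-\int_0^\infty\log G(u)\,du\,,\qquad b=\int_0^\infty\sqrt{\eta(u)}\,du
\]
are positive and finite. Throughout we write
\[
\vep=(\kappa x)^{1/\theta}\,,\qquad \ell=\lceil\vep^{-5/4}\rceil\,,\qquad m=\lfloor\vep^{-3/2}\rfloor\,,\qquad\gamma=\min(2\alpha/3,1/2)\,,
\]
and
\[
F_r=F(K_rx)=G(\vep t_r)\,,\quad f_r=F_r-F_{r-1}\,,\quad h_r=f_r/F_r\,,\quad P_k=\prod_{r=0}^{k-1}F_r\,.
\]
The letters $c,C$ denote positive constants which depend only on $F$ and $(K_r)$, and $\vep$ is always sufficiently small.

\begin{lemma}\label{lem:elem}
Under {\bf (C)} we have
\begin{align}
&F_r/F_s\le(t_r/t_s)^C\quad(0\le s\le r)\,,\qquad h_r\le C/r\quad(r\ge1)\,,\label{eq:e1}\\
&\textstyle\sum_{r=k}^{2k}|f_{r+1}-f_r|\le C\,F_k/k\quad(k\ge1)\,,\label{eq:e2}\\
&F_0/F_k\le C\,k^{-\gamma}\quad(1\le k\le m)\,,\qquad F_r/F_{2r+1}\le1-c\quad(0\le r\le c/\vep)\,,\label{eq:e3}\\
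&\textstyle\sum_{r\ge\ell}(1-F_r)\le\vep^2\,.\label{eq:e4}
\end{align}
Moreover, there is $c_P>0$ such that, uniformly for $k\ge\ell$,
\begin{equation}\label{eq:P}
P_k\sim c_P\,\vep^{\alpha(1/2-a)}\,\ex^{-\lambda/\vep}\,,\qquad\vep\downarrow0\,.
\end{equation}
\end{lemma}
\begin{proof}
The functions $u\eta(u)$ and $u^2\eta'(u)$ are bounded on $(0,u_+)$. The first fact gives \eqref{eq:e1}. Together they give $G'(u)\le CG(u)/u$ and $|G''(u)|\le CG(u)/u^2$. Hence the total variation of $G'$ on $[\vep t_{k-1},\vep t_{2k+1}]$, including a possible jump at $u_+$, is at most $CF_k/(\vep k)$. Since $f_r$ equals $\vep(1+O(1/r))$ times the mean of $G'$ over $[\vep t_{r-1},\vep t_r]$, we obtain \eqref{eq:e2}.

By $\bf C_2$, $F_0/F_k\le C\max(1/k,\vep)^\alpha$, and $\vep\le k^{-2/3}$ for $k\le m$. The second part of \eqref{eq:e3} holds because $\eta(u)\ge\alpha/(2u)$ near zero and $\inf_rt_{2r+1}/t_r>1$. Relation \eqref{eq:e4} is trivial in case (b). In case (a) it follows from
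\begin{equation}\label{eq:tail}
1-G(u)\le\int_u^\infty\eta(y)\,dy\le\ex^{-\nu u^\beta/2}\qquad\mbox{for large $u$.}
\end{equation}

For \eqref{eq:P} put $\Lambda(y)=\log G(\vep y)$. Uniformly in $\vep$ we have $\Lambda'(y)=O(y^{-1})$ and $\Lambda''(y)=O(y^{-2})$, apart from one jump of $\Lambda'$ of size $O(\vep)$ in case (b). The midpoint rule gives, for large fixed $L$,
\[
\sum_{r\ge0}\Lambda(t_r)=-\frac\lambda\vep+\Big(\sum_{r<L}\Lambda(t_r)-\int_0^{L+a-1/2}\Lambda(y)\,dy\Big)+O(L^{-1}+\vep)\,.
\]
By $\bf C_2$ the bracket equals $\alpha(1/2-a)\log\vep$ plus a quantity which converges as $\vep\downarrow0$. Since $L$ is arbitrary, \eqref{eq:P} holds for the infinite product, and then for $k\ge\ell$ by \eqref{eq:e4}.
\end{proof}

\subsection{Bundles satisfying {\bf (C)}}
\begin{example}
The rule \eqref{eq:hp} satisfies $\bf C_1$ with $\kappa=1/2$, $\theta=1$, $a=2$. By Stirling's formula, \eqref{eq:hedge} satisfies $\bf C_1$ with $\kappa=\sqrt\pi/2$, $\theta=1/2$, $a=5/4$.
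\end{example}
\begin{example}
The Weibull distribution $F(x)=1-\exp(-x^\rho)$, $\rho>0$, has $\eta(u)=\alpha u^{\alpha-1}/(\ex^{u^\alpha}-1)$ with $\alpha=\rho\theta$. Thus $\bf C_2$ and $\bf C_3$(a) hold with $\beta=\alpha$, and
\[
\lambda=\Gamma(1+1/\alpha)\,\zeta(1+1/\alpha)\,.
\]
For $\alpha=1$ we get $\lambda=\pi^2/6$ and $b=\pi$. The gamma distribution with shape $\rho$ satisfies the same conditions with $\alpha=\rho\theta$ and $\beta=\theta$.
\end{example}
\begin{example}
The power distribution $F(x)=x^\rho$, $0\le x\le1$, satisfies $\bf C_2$ and $\bf C_3$(b) with $\alpha=\rho\theta$, $\lambda=\alpha$ and $b=2\sqrt\alpha$. The case $\rho=1$ is the uniform distribution.
\end{example}

\subsection{Collapsing intervals}\label{subsec:collapse}
Put $R_i=\min\{r\ge0:X_i\le K_rx\}$. These variables are iid with $\P(R_i\le r)=F_r$. Fibre $i$ breaks once the adjacent broken runs contain at least $R_i$ fibres. We say that an interval {\em collapses} if all its fibres break when the fibres outside it are made unbreakable. The empty interval collapses. We write $O[i,j]$ for the event that $[i,j]$ collapses, and
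\[
p_k=\P(O[1,k])\,.
\]
These events are decreasing in $(R_i)$.

Break the fibres one at a time and look at the last one. This shows that an interval of length $k\ge1$ collapses if and only if it has a {\em root}: a fibre $z$ with $R_z\le k-1$ such that the two pieces on either side of $z$ collapse. Also, $R_i\le k-1$ for every fibre of a collapsing interval of length $k$.

Start from such an interval, remove a root, pass to the longer piece, and repeat. For $1\le v\le k$ let $I(v)$ be the last interval in this chain whose length is at least $v$. Both its pieces are shorter than $v$. Hence
\begin{equation}\label{eq:AL}
\mbox{$I(v)$ collapses and }\ v\le|I(v)|\le2v-1\,.
\end{equation}

\section{Main results}\label{sec:main}
Define
\[
Q(\vep)=\begin{cases}\vep^{1/2}\,(\log(1/\vep))^{(\beta-1)/(2\beta)}&\mbox{under $\bf C_3$(a)}\,,\\ \vep^{1/4}&\mbox{under $\bf C_3$(b)}\,,\end{cases}
\]
and, for a constant $C_*$ and with $\vep=(\kappa x)^{1/\theta}$,
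\begin{equation}\label{eq:w}
w(x)=C_*\,\vep^{\alpha(1-a)}\,Q(\vep)\,\exp\Big(-\frac\lambda\vep+\frac b{\sqrt\vep}\Big)\,.
\end{equation}

\subsection{A single crack}
The first theorem identifies $w(x)$ as the probability per fibre that a large crack forms. It is proved in Section~\ref{sec:proof1}.
\begin{theorem}\label{thm:crack}
Assume {\bf (C)}. There is $C_*\in(0,\infty)$, depending only on $F$ and $(K_r)$, such that
\[
\lim_{x\downarrow0}\ \max_{\ell\le k\le m}\Big|\frac{p_k}{k\,w(x)}-1\Big|=0\,.
\]
\end{theorem}

\subsection{The whole bundle}
The second theorem is the weakest-link law, with the same constant $C_*$. It is proved in Section~\ref{sec:proof2}.
\begin{theorem}\label{thm:bundle}
Assume {\bf (C)}. Then
\begin{equation}\label{eq:main1}
\lim_{x\downarrow0}\ \sup_{n\ge\vep^{-3/2}}\Big|\frac{\P(S_n\le x)}{1-\ex^{-n\,w(x)}}-1\Big|=0\,.
\end{equation}
If $\bf C_3${\rm(b)} holds, or $\bf C_3${\rm(a)} holds with $\beta\ge1$, then also
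\begin{equation}\label{eq:main2}
\lim_{x\downarrow0}\ \sup_{n\ge\vep^{-3/2}}\Big|\frac{-\log\P(S_n>x)}{n\,w(x)}-1\Big|=0\,.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{eq:main2}, all limit points of $1-\P(S_n>x)^{1/n}$ as $n\to\infty$ equal $w(x)(1+o(1))$ as $x\downarrow0$. In this sense $W(x)\sim w(x)$ in \eqref{eq:wl}. The restriction on $\beta$ in \eqref{eq:main2} is necessary. If $\beta<1$ and $x$ is fixed, one very strong fibre gives $\P(S_n>x)\ge1-F_{n-1}=\ex^{-o(n)}$.
\end{remark}
\begin{example}
Under the rule \eqref{eq:hp}, Weibull fibres of shape $\rho$ have
\[
w(x)\sim C\,x^{1/2-\rho}\Big(\log\frac1x\Big)^{\frac{\rho-1}{2\rho}}\exp\Big(-\frac{2\,\Gamma(1+1/\rho)\,\zeta(1+1/\rho)}x+b\sqrt{\frac2x}\,\Big)\,,
\]
and uniform fibres have $w(x)=C\,x^{-3/4}\exp(-2/x+2\sqrt{2/x})$.
\end{example}

\section{Application to the limit law of the strength}\label{sec:appl}
In the chain-of-bundles model of \cite{hp78}, $N$ independent bundles of $n$ fibres are placed in series. The strength $S_{n,N}$ of the chain is the minimum of $N$ independent copies of $S_n$. In particular $S_{n,1}=S_n$.

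Define $\gamma_1,\gamma_2$ by $\vep^{\alpha(1-a)}Q(\vep)=\vep^{\gamma_1}(\log(1/\vep))^{\gamma_2}$. Put $B=b/\sqrt\lambda$ and
\[
T_n=\log n+B\sqrt{\log n}-\gamma_1\log\log n+\gamma_2\log\log\log n+\frac{B^2}2+\log(C_*\lambda^{\gamma_1})\,.
\]
\begin{corollary}
Assume {\bf (C)} and let $N=N_n\ge1$ satisfy $\log N=o(n^{2/3})$. Then, as $n\to\infty$,
\[
\P\big(\lambda\,(\kappa S_{n,N})^{-1/\theta}-T_{nN}\le y\big)\to\exp(-\ex^{-y})\,,\qquad y\in\mathbb R\,.
\]
Equivalently, with $x_n=\kappa^{-1}(\lambda/T_{nN})^\theta$, the variable $\theta^{-1}\log(nN)\,(1-S_{n,N}/x_n)$ has a standard Gumbel limit.
\end{corollary}
\begin{proof}
Choose $x$ such that $\lambda/\vep=T_{nN}+y$. Then
\[
b/\sqrt\vep=B\sqrt{\log(nN)}+B^2/2+o(1)\,,
\]
and \eqref{eq:w} gives $nN\,w(x)\to\ex^{-y}$. The growth condition on $N$ ensures that $n\ge\vep^{-3/2}$ for large $n$. Since $n\,w(x)$ is bounded, \eqref{eq:main1} yields $-\log\P(S_n>x)\sim n\,w(x)$. Therefore $\P(S_{n,N}>x)\to\exp(-\ex^{-y})$. The second form follows by a Taylor expansion.
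\end{proof}

\section{Proof of Theorem~\ref{thm:crack}}\label{sec:proof1}
We use the normalized quantities
\[
q_k=p_k/P_k\,,\qquad d_k=q_k-q_{k-1}\,,\qquad\ov d_k=\max_{1\le i\le k}d_i\,.
\]
Since $O[1,k]\cap O[2,k]=O[2,k]\cap\{R_1\le k-1\}$, we have
\begin{equation}\label{eq:D}
\P(O[1,k]\setminus O[2,k])=p_k-F_{k-1}p_{k-1}=P_kd_k\,.
\end{equation}
Thus $d_k\ge0$ and $1=q_0=q_1\le q_2\le\cdots$. Moreover, $p_2=2F_0F_1-F_0^2$, so $d_2=h_1\ge c$. It follows that
\begin{equation}\label{eq:qd}
q_k\le1+k\,\ov d_k\le C\,k\,\ov d_k\,,\qquad k\ge2\,.
\end{equation}

\subsection*{The cost of a secondary crack}
The next lemma compares two ways of breaking $j$ further fibres: letting them collapse on their own, and adding them to a crack of length $s$.
\begin{lemma}\label{lem:apriori}
For $1\le j\le s\le m$,
\begin{equation}\label{eq:second}
p_j\,P_s\le C\,s^{-\gamma}\,\ex^{-cj^{2/3}}\,P_{s+j}\,.
\end{equation}
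\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:apriori}
q_k\le\exp\big(C\sqrt k\,\log(k+1)\big)\,,\qquad k\ge1\,.
\end{equation}
On $O[1,k]$ let $J(v)$ be the interval $I(v)$ of \eqref{eq:AL} with its root removed. The sets $J(v)$ increase with $v$. We have $|J(v)|\ge v-1$, and $R_z\le v-2$ for all $z\in J(v)$. Put $i_0=\lceil\sqrt k\rceil$ and $v_i=\min(i^2,k)$. There are at most $k^{3i_0}$ choices for $J(v_1),\ldots,J(v_{i_0})$. For each choice select nested subsets of sizes exactly $v_i-1$. Taking the root of $[1,k]$ into account as well, we get
\[
p_k\le k^{3i_0}F_{k-1}\prod_{i=2}^{i_0}F_{v_i-2}^{\,v_i-v_{i-1}}\,,\qquad\mbox{while}\qquad P_k\ge F_{k-1}\prod_{i=2}^{i_0}F_{v_{i-1}-1}^{\,v_i-v_{i-1}}\,.
\]
By \eqref{eq:e1} the ratio of the $i$th factors is at most $(1+C/i)^{Ci}$, which is bounded. This proves \eqref{eq:apriori}.

Now $p_jP_s/P_{s+j}=q_j\prod_{r=0}^{j-1}F_r/F_{r+s}$. By \eqref{eq:e3} the factor with $r=0$ is at most $Cs^{-\gamma}$. Since $r+s\ge2r+1$, each factor with $1\le r\le c/\vep$ is at most $1-c$. There are at least $cj^{2/3}-1$ such factors, because $1/\vep\ge j^{2/3}$. The remaining factors are at most 1, and \eqref{eq:second} follows from \eqref{eq:apriori}.
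\end{proof}

\subsection*{A three-term recurrence}
For $k\ge2$ define
\[
U_k=O[1,k]\setminus\big(O[1,k-1]\cup O[2,k]\big)\,,\qquad V_k=\big(O[1,k-1]\cap O[2,k]\big)\setminus O[2,k-1]\,.
\]
The event $O[1,k]\setminus U_k$ is the union of $O[1,k-1]\cap\{R_k\le k-1\}$ and $O[2,k]\cap\{R_1\le k-1\}$. The intersection of these two events is $O[1,k-1]\cap O[2,k]$. This in turn is the disjoint union of $V_k$ and $O[2,k-1]\cap\{R_1,R_k\le k-2\}$. Hence
\[
p_k=2F_{k-1}\,p_{k-1}-F_{k-2}^2\,p_{k-2}+\P(U_k)-\P(V_k)\,.
\]
Dividing by $P_k$, we obtain
\begin{equation}\label{eq:rec}
d_k=d_{k-1}+h_{k-1}\,q_{k-2}+e_k\,,\qquad e_k=\frac{\P(U_k)-\P(V_k)}{P_k}\,.
\end{equation}

\begin{lemma}\label{lem:error}
For $8\le k\le m$ we have $|e_k|\le\tau_k\,\ov d_{k-1}$, where the numbers $\tau_k=\tau_k(\vep)\ge0$ satisfy $\sum_{L\le k\le m}\tau_k\le CL^{-\gamma}$ for all $L\ge8$.
\end{lemma}
\begin{proof}
Let $B_k$ be the event that $[1,k]$ has a root $z$ with $\min(z-1,k-z)>k/4$. By \eqref{eq:second},
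\begin{equation}\label{eq:B}
\P(B_k)\le2F_{k-1}\sum_{k/4<j\le(k-1)/2}p_j\,p_{k-1-j}\le C\,\ex^{-ck^{2/3}}q_{k-1}P_k\,.
\end{equation}
In the rest of the proof, sums over $i$ or $j$ run over the integers in $[1,k/4]$, and $s=k-1-j$.

\subsubsection*{Estimating $\P(U_k)$}
If $[1,k]$ has a root $z\in[2,k-1]$ with $R_z=k-1$, then $U_k$ occurs. In this case $z$ is the only fibre with $R_z=k-1$, so these events are disjoint for different $z$. Therefore $\P(U_k)\ge2\sum_jp_sf_{k-1}p_j$.

Conversely, on $U_k\setminus B_k$ there is a root $z\in[2,k-1]$, and up to reflection $z=k-j$ with $1\le j\le k/4$. Suppose that $R_z\le k-2$. Then $O[2,s]$ does not occur, since otherwise $z$ would be a root of $[2,k]$. We also have $R_z>s$. Indeed, otherwise $[1,z]$ would collapse, and so would $[1,k-1]$, because $R_y\le j-1\le z$ for all $y\in[z+1,k]$. By \eqref{eq:D} we conclude that
\begin{equation}\label{eq:U}
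0\le\P(U_k)-2\sum_jp_sf_{k-1}p_j\le\P(B_k)+2\sum_jP_sd_s\,(F_{k-1}-F_s)\,p_j\,.
\end{equation}

\subsubsection*{Estimating $\P(V_k)$}
On $V_k$ let $z_1<z_2<\cdots$ be the survivors in the final state of $[2,k-1]$. Now make fibre 1 breakable. The load of an intact fibre changes only when one of its two nearest intact neighbours breaks. Since $[1,k-1]$ collapses, its remaining fibres must break in the order $1,z_1,z_2,\ldots$. Hence $[1,z-1]$ collapses for every survivor $z$. By symmetry, so does $[z+1,k]$. Thus every survivor is a root of $[1,k]$.

Fix $z=k-j=s+1$ with $1\le j\le k/4$. Let $Y\in[0,j-1]$ be the length of the broken run which starts at $z+1$ in the final state of $[z+1,k-1]$. We claim that
\begin{equation}\label{eq:Vj}
V_k\cap\{z_1=z\}=O[2,s]\cap\{R_1\le s-1\}\cap\{R_z=s+Y\}\cap O[z+1,k]\,.
\end{equation}
On the left-hand event, $[2,s]$ collapses and fibre 1 breaks first, so $R_1\le s-1$. Fibre $z$ survives in $[2,k-1]$, so $R_z>s-1+Y$. It breaks directly after fibre 1, so $R_z\le s+Y$. We have already seen that $O[z+1,k]$ occurs.

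On the right-hand event, $z$ is the first survivor in $[2,k-1]$. It is a root of $[2,k]$, because $s+Y\le k-2$. In $[1,k-1]$ it breaks once $[1,s]$ and the $Y$ fibres to its right have broken. The other fibres $y>z$ then follow, since $R_y\le j-1\le z$. This proves \eqref{eq:Vj}. By \eqref{eq:D}, the probability of this event is
\[
\pi_j=(p_s-P_sd_s)\,\E\big[f_{s+Y}\,\1(O[z+1,k])\big]\,.
\]

The events \eqref{eq:Vj} and their mirror images are disjoint. Suppose that $V_k\setminus B_k$ occurs but none of these events does. Then there are consecutive survivors $i+1$ and $k-j$ with $1\le i,j\le k/4$. They cut $[1,k]$ into three collapsing intervals of lengths $i$, $s'=k-i-j-2\ge k/4$ and $j$, and both survivors satisfy $s'<R\le k-1$. Hence
\begin{equation}\label{eq:V}
0\le\P(V_k)-2\sum_j\pi_j\le\P(B_k)+\sum_{i,j}p_i\,p_{s'}\,p_j\,(F_{k-1}-F_{s'})^2\,.
\end{equation}

\subsubsection*{The cancellation}
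By \eqref{eq:e1}, $f_r\le CF_{k-1}/k$ for $k/4\le r\le k-1$, and $F_{k-1}\le CF_{k-2}$. Applying \eqref{eq:second} twice, we bound the last sum in \eqref{eq:V} by $Ck^{-2-\gamma}q_{k-1}P_k$. Applying it once, we bound the last sum in \eqref{eq:U} by $Ck^{-1-\gamma}\,\ov d_{k-1}P_k$. The main terms satisfy
\[
|p_sf_{k-1}p_j-\pi_j|\le p_jP_s\Big(q_s\sum_{r=s}^{k-2}|f_{r+1}-f_r|+C\,d_s\,\frac{F_{k-1}}k\Big)\,.
\]
Together with \eqref{eq:qd}, \eqref{eq:second} and \eqref{eq:B}, this gives $|e_k|\le\tau_k\ov d_{k-1}$ with
\[
\tau_k=Ck^{-1-\gamma}+Ck^{1-\gamma}\sum_j\ex^{-cj^{2/3}}\sum_{r=k-1-j}^{k-2}\frac{|f_{r+1}-f_r|}{F_{k-1}}\,.
\]
Sum over $L\le k\le2L$. For fixed $j$, each index $r$ lies in $[L/2,2L]$ and occurs at most $j$ times. By \eqref{eq:e1} and \eqref{eq:e2} the sum is at most $CL^{-\gamma}$. Summation over dyadic ranges completes the proof.
\end{proof}

\subsection*{Removing the error term}
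We show that there is a constant $L_1$ such that
\begin{equation}\label{eq:dbar}
d_k\ge\ov d_k/2\,,\qquad L_1\le k\le m\,.
\end{equation}
Choose $L_0\ge8$ such that $\sum_{L_0\le k\le m}\tau_k\le1/2$. Since $q_r\ge1$, relation \eqref{eq:rec} gives
\[
d_k\ge d_i+\sum_{r=i}^{k-1}h_r-\ov d_k/2\,,\qquad L_0\le i\le k\le m\,.
\]
If the maximum $\ov d_k$ is attained at some $i\ge L_0$, then \eqref{eq:dbar} follows. Otherwise $\ov d_k\le q_{L_0}\le C_0$, where $C_0$ is a constant by \eqref{eq:apriori}. Taking $i=L_0$, it then suffices to have $\sum_{r=L_0}^{L_1-1}h_r\ge C_0$. This holds for large $L_1$ and small $\vep$, because $h_r\to1-(t_{r-1}/t_r)^\alpha$ as $\vep\downarrow0$ and these limits are not summable.

Fix a large $L\ge L_1$. For $L\le k<m$ we can now write \eqref{eq:rec} as
\[
d_{k+1}=(1+\xi_k)\,d_k+h_k\,q_{k-1}\,,\qquad q_k=q_{k-1}+d_k\,,\qquad|\xi_k|\le2\tau_{k+1}\,.
\]
Let $(\wh d_k,\wh q_{k-1})_{k\ge L}$ be the solution of
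\begin{equation}\label{eq:hom}
\wh d_{k+1}=\wh d_k+h_k\,\wh q_{k-1}\,,\qquad\wh q_k=\wh q_{k-1}+\wh d_k\,,
\end{equation}
with $\wh d_L=d_L$ and $\wh q_{L-1}=q_{L-1}$. Both systems have non-negative coefficients. By induction and Lemma~\ref{lem:error},
\begin{equation}\label{eq:compare}
d_k=\wh d_k\,\exp\big(O(L^{-\gamma})\big)\,,\qquad L\le k\le m\,.
\end{equation}

\subsection*{Solving the recurrence}
Put $\sigma(y)=\sqrt{\vep\,\eta(\vep y)}$ for $y>0$.
\begin{lemma}\label{lem:wkb}
There is $c_1>0$ such that, for every large fixed $L$ and for $\vep^{-9/8}\le N\le m$,
\[
\wh d_N=c_1\,Q(\vep)\,\big(d_L+\sigma(L)\,q_{L-1}\big)\Big(\frac{G(\vep L)}{\sigma(L)}\Big)^{1/2}\exp\Big(\int_L^\infty\sigma(y)\,dy+\delta_N\Big)\,,
\]
where $\limsup_{\vep\downarrow0}\max_N|\delta_N|\le CL^{-1/2}$.
\end{lemma}
\begin{proof}
In case (b) put $u_*=u_+$. In case (a) let $u_*$ be the largest solution of $\eta(u)=\vep\,(\nu\beta u^{\beta-1})^2$, so that $\nu u_*^\beta\sim\log(1/\vep)$. Set
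\[
y_*=u_*/\vep\,,\qquad\mu=\sigma(y_*)\,,\qquad M=\lfloor y_*-A/\mu\rfloor\,,
\]
where $A$ is large and fixed. In case (a) we have $\mu=\vep\nu\beta u_*^{\beta-1}$. In both cases $\sqrt\mu/Q(\vep)$ has a positive limit and $\mu y_*\to\infty$. Hence $M\sim y_*$ and $G(\vep M)\to1$. Below, $o(1)$ refers to $\vep\downarrow0$ with $A$ and $L$ fixed, and $O$-constants do not depend on $A$ or $L$. We write $\Delta=L^{-1/2}+\ex^{-A/2}$.

\subsubsection*{The range $L\le k\le M$}
Let $\chi(y)=(1+(\vep y)^\beta)/y$ in case (a) and $\chi(y)=1/y$ in case (b). By {\bf (C)}, on $(0,u_+/\vep)$ we have
\[
\sigma^2=O(1/y)\,,\qquad\sigma'/\sigma=O(\chi)\,,\qquad(\sigma'/\sigma)'=O(\chi^2)\,.
\]
We claim that
\begin{equation}\label{eq:small}
\max_{L\le k\le M}\frac{\chi(k)}{\sigma(k)}+\sum_{k=L}^M\Big(\sigma(k)\chi(k)+\frac{\chi(k)^2}{\sigma(k)}\Big)=O(\Delta)+o(1)\,.
\end{equation}
Let $u_0$ be a large constant in case (a), and $u_0=u_+$ in case (b). For $\vep k\le u_0$ we have $\sigma\asymp k^{-1/2}$ and $\chi\asymp k^{-1}$. This range contributes $O(L^{-1/2})$, which settles case (b).

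In case (a) and for $u=\vep y\ge u_0$ we have $\chi/\sigma\asymp g(y):=\sqrt\vep\,u^{\beta-1}\eta(u)^{-1/2}$ and $g'/g\asymp\chi$. So $g$ increases, and both the maximum of $\chi/\sigma$ and the sum of $\chi^2/\sigma$ over this range are $O(g(M))$. By $\bf C_3$(a), $g(M)\asymp\mu/\sigma(M)\to\ex^{-A/2}$. Finally, the sum of $\sigma\chi$ over this range is $O(\sqrt\vep\int_{u_0}^\infty u^{\beta-1}\sqrt{\eta(u)}\,du)=o(1)$. This proves \eqref{eq:small}.

Put $\omega_k=\sigma(k)+\sigma'(k)/(2\sigma(k))$. With all functions evaluated at $k$, we have $\omega_k=\sigma\,(1+O(\chi/\sigma))>0$ and
\begin{gather*}
\omega_k^2=\sigma^2+\sigma'+O(\chi^2)\,,\qquad\omega_{k+1}-\omega_k=\sigma'+O(\chi^2)\,,\\
h_k=1-\exp\Big(-\int_{t_{k-1}}^{t_k}\sigma(y)^2\,dy\Big)=\sigma^2+O(\sigma^2\chi)\,.
\end{gather*}
Therefore
\[
\varrho_k:=\omega_k\omega_{k+1}-(\omega_{k+1}-\omega_k)-h_k=O(\chi^2+\sigma^2\chi)\,.
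\]
Let $Z_k=\wh d_k+\omega_k\wh q_{k-1}$. By \eqref{eq:hom} and since $\wh q_{k-1}\le Z_k/\omega_k$,
\[
Z_{k+1}=(1+\omega_{k+1})Z_k-\varrho_k\,\wh q_{k-1}=(1+\omega_{k+1})\,Z_k\,\big(1+O(\sigma\chi+\chi^2/\sigma)\big)\,.
\]
Moreover,
\[
\log(1+\omega_{k+1})=\int_k^{k+1}\Big(\sigma+\frac{\sigma'}{2\sigma}-\frac{\sigma^2}2\Big)\,dy+O(\sigma\chi)\,.
\]
We sum over $k$, use \eqref{eq:small}, and note that $\sigma^2$ is the derivative of $\log G(\vep y)$. This yields
\begin{equation}\label{eq:ZM}
Z_M=Z_L\Big(\frac{\sigma(M)\,G(\vep L)}{\sigma(L)}\Big)^{1/2}\exp\Big(\int_L^M\sigma(y)\,dy+O(\Delta)+o(1)\Big)\,.
\end{equation}

\subsubsection*{The range $M\le k\le N$}
Define $\varphi_N=1$, $\psi_N=0$ and, backwards,
\[
\varphi_k=\varphi_{k+1}+\psi_{k+1}\,,\qquad\psi_k=\psi_{k+1}+h_k\varphi_{k+1}\,.
\]
By \eqref{eq:hom}, $\varphi_k\wh d_k+\psi_k\wh q_{k-1}$ does not depend on $k$. Hence
\begin{equation}\label{eq:adj}
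\wh d_N=\varphi_M\,\wh d_M+\psi_M\,\wh q_{M-1}\,.
\end{equation}
Summation of the backward equations gives
\begin{equation}\label{eq:volterra}
\varphi_k=1+\sum_{k<j<N}(j-k)\,h_j\,\varphi_{j+1}\,,\qquad\psi_k=\sum_{k\le j<N}h_j\,\varphi_{j+1}\,.
\end{equation}

Let $H(s)=\ex^{-s}$ in case (a) and $H(s)=\1(s<0)$ in case (b). By $\bf C_3$, for $s\ne0$,
\[
\mu^{-2}\sigma(y_*+s/\mu)^2\to H(s)\,,\qquad\mu^{-2}h_{\lfloor y_*+s/\mu\rfloor}\to H(s)\,.
\]
Both functions are bounded on compact sets, uniformly for small $\vep$. In case (b) they vanish for $s\ge1$. In case (a) they are at most $C\exp(-c\min(s,s^\beta))$ for $s\ge0$. Indeed, for $u=u_*(1+s/(\nu\beta u_*^\beta))$,
\[
\eta(u)/\eta(u_*)\le\exp\big(-\tfrac\nu2(u^\beta-u_*^\beta)\big)\le\exp\big(-c\min(s,s^\beta)\big)\,.
\]
In particular, $D=\sum_{j>M}(j-M)h_j$ stays bounded for fixed $A$.

Iterate the first equation in \eqref{eq:volterra}. For $k\ge M$ the $i$th term of the resulting series is at most $D^i/i!$. Each term is a Riemann sum with mesh $\mu$, and $\mu(N-y_*)\to\infty$ uniformly in $N$. By dominated convergence, $\varphi_k\to\Phi(s)$ whenever $k\ge M$ and $\mu(k-y_*)\to s$, where $\Phi$ is the series solution of
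\[
\Phi(s)=1+\int_s^\infty(t-s)H(t)\Phi(t)\,dt\,.
\]
It follows that $\varphi_M\to\Phi(-A)$ and $\psi_M/\mu\to-\Phi'(-A)$, uniformly in $N$. In the same way,
\[
\sigma(M)/\mu\to\sqrt{H(-A)}\,,\qquad\int_M^\infty\sigma(y)\,dy\to\int_{-A}^\infty\sqrt{H(s)}\,ds\,.
\]

In case (b), $\Phi(-A)=\cosh A$. In case (a), $\Phi(s)=\sum_{i\ge0}\ex^{-is}/(i!)^2=I_0(2\ex^{-s/2})$, and the modified Bessel function satisfies $I_0(z)\sim I_0'(z)\sim\ex^z/\sqrt{2\pi z}$ as $z\to\infty$. Thus in both cases, as $A\to\infty$,
\[
\frac{-\Phi'(-A)}{\sqrt{H(-A)}}\sim\Phi(-A)\sim c_H\,H(-A)^{-1/4}\exp\Big(\int_{-A}^\infty\sqrt{H(s)}\,ds\Big)\,,
\]
with $c_H=(4\pi)^{-1/2}$ in case (a) and $c_H=1/2$ in case (b). By \eqref{eq:small}, $\omega_M/\sigma(M)=1+O(\Delta)+o(1)$. Since both summands in \eqref{eq:adj} are non-negative, we obtain
\[
\wh d_N=c_H\Big(\frac\mu{\sigma(M)}\Big)^{1/2}Z_M\exp\Big(\int_M^\infty\sigma(y)\,dy+O(\Delta+\Delta_A)+o(1)\Big)\,,
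\]
where $\Delta_A$ depends only on $A$ and tends to zero as $A\to\infty$. Now insert \eqref{eq:ZM} and $Z_L=(d_L+\sigma(L)q_{L-1})(1+O(L^{-1/2}))$. The quantity $\delta_N$ does not depend on $A$, so the lemma follows by letting $A\to\infty$.
\end{proof}

\subsection*{End of the proof}
For fixed $k$, $p_k$ is a homogeneous polynomial of degree $k$ in $F_0,\ldots,F_{k-1}$, and $F_r/F_0\to(t_r/t_0)^\alpha$. Hence $d_L$ and $q_{L-1}$ have limits $d_L^0\ge0$ and $q_{L-1}^0\ge1$ as $\vep\downarrow0$. We also have
\[
\sigma(L)^2\to\frac\alpha L\,,\qquad G(\vep L)\sim c_0(\vep L)^\alpha\,,\qquad\int_L^\infty\sigma(y)\,dy=\frac b{\sqrt\vep}-2\sqrt{\alpha L}+o(1)\,.
\]
Put $\Xi(\vep)=Q(\vep)\,\vep^{\alpha/2}\,\ex^{b/\sqrt\vep}$ and
\[
c(L)=c_1\Big(d_L^0+\sqrt{\frac\alpha L}\,q_{L-1}^0\Big)\Big(\frac L\alpha\Big)^{1/4}(c_0L^\alpha)^{1/2}\,\ex^{-2\sqrt{\alpha L}}>0\,.
\]
By \eqref{eq:compare} and Lemma~\ref{lem:wkb},
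\[
\limsup_{\vep\downarrow0}\ \max_{\vep^{-9/8}\le N\le m}\Big|\log\frac{d_N}{\Xi(\vep)}-\log c(L)\Big|\le CL^{-\gamma}\,.
\]
Therefore $(\log c(L))$ is a Cauchy sequence, and $c(L)\to c_\infty\in(0,\infty)$. It follows that $d_N\sim c_\infty\Xi(\vep)$ uniformly for $N_0\le N\le m$, where $N_0=\lceil\vep^{-9/8}\rceil$. By \eqref{eq:qd} and \eqref{eq:dbar}, $q_{N_0}\le CN_0\,\Xi(\vep)=o(\ell\,\Xi(\vep))$. Hence $q_k\sim k\,c_\infty\Xi(\vep)$ uniformly for $\ell\le k\le m$. Multiplication by \eqref{eq:P} proves the theorem with $C_*=c_Pc_\infty$.\qed

\section{Proof of Theorem~\ref{thm:bundle}}\label{sec:proof2}
We use {\bf Harris' inequality} \cite{harris}: two events which are both increasing, or both decreasing, in a family of independent random variables are non-negatively correlated.

Write $w=w(x)$. Since $n\ge m$, we can partition the circle into arcs, called {\em blocks}, whose lengths $k_1,k_2,\ldots$ lie in $[m/4,m/2]$. Theorem~\ref{thm:crack} and $\ell=o(m)$ give, uniformly in $n$,
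\begin{equation}\label{eq:blocks}
\sum_ip_{k_i}\sim\sum_ip_{k_i+2\ell}\sim n\,w\,,\qquad\max_i\,(p_{k_i}\vee p_{k_i+2\ell})\le m\,w\to0\,.
\end{equation}

\subsection*{The upper bound}
If the bundle fails, then the arc complementary to the last broken fibre collapses. By \eqref{eq:AL}, some arc with length in $[\ell,2\ell]$ collapses. Extend each block clockwise by $2\ell$ fibres. Let $E_i$ be the event that the $i$th extended block contains a collapsing interval of length at least $\ell$. Then $\{S_n\le x\}\subset\bigcup_iE_i$.

If $E_i$ occurs and $R_z\le\ell$ for all $z$ in the extended block, then the whole extended block collapses. Harris' inequality gives $\P(E_i)\,F_\ell^m\le p_{k_i+2\ell}$, and $F_\ell^m\to1$ by \eqref{eq:e4}. A second application of Harris' inequality, together with \eqref{eq:blocks}, yields
\begin{equation}\label{eq:upper}
\P(S_n>x)\ge\prod_i\big(1-\P(E_i)\big)\ge\exp\big(-n\,w\,(1+o(1))\big)\,.
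\end{equation}
This is the upper bound in both \eqref{eq:main1} and \eqref{eq:main2}.

\subsection*{The lower bound in \eqref{eq:main1}}
Suppose that the $i$th block collapses. The whole bundle then fails if, for each $1\le j\le n-k_i$, the $j$th fibre after the block satisfies $R\le k_i+j-1$. This event is independent of the block, and by \eqref{eq:e4} its probability is at least $1-\vep^2$. For any collection $\mathcal I$ of blocks and $\Sigma=\sum_{i\in\mathcal I}p_{k_i}$ we conclude that
\[
\P(S_n\le x)\ge1-\ex^{-\Sigma}-\vep^2\,\Sigma\,.
\]
If $n\,w\le1/\vep$, we take all blocks. Then $\Sigma\sim n\,w$ and $\vep^2\Sigma=o(1-\ex^{-\Sigma})$. If $n\,w>1/\vep$, we choose $\mathcal I$ such that $1/(2\vep)\le\Sigma\le1/\vep$, and the right-hand side tends to 1. This proves \eqref{eq:main1}.

\subsection*{The lower bound in \eqref{eq:main2}}
Call fibre $z$ {\em strong} if $R_z>\ell$. Call a block {\em shielded} if it meets the arc $[z-R_z,z]$ for some strong fibre $z$. Suppose that the bundle survives. A collapsing block then lies in a maximal broken run of some length $r\ge\ell$, and the intact fibre $z$ following this run has $R_z>r$. Thus every collapsing block is shielded.

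Condition on the variables $R_z\1(R_z>\ell)$, $1\le z\le n$. They determine the shielded blocks, whose number is at most $\sum_z(R_z+1)\1(R_z>\ell)$. The other blocks contain no strong fibre and are conditionally independent. By Harris' inequality, such a block of length $k_i$ collapses with conditional probability at least $p_{k_i}$. Using \eqref{eq:blocks}, we obtain
\[
\P(S_n>x)\le\exp\Big(-\sum_ip_{k_i}\Big)\,\Big(\E\exp\big(m\,w\,(R_1+1)\1(R_1>\ell)\big)\Big)^n\,.
\]
In case (b) there are no strong fibres, and the expectation equals 1. In case (a) with $\beta\ge1$, relation \eqref{eq:tail} gives $\P(R_1>r)\le\ex^{-c\vep r}$ for $r\ge\ell$. Since $m\,w=o(\vep)$ and $\vep\ell\ge\vep^{-1/4}$, the expectation is at most
\[
1+m\,w\,\E\big[(R_1+1)\,\ex^{mw(R_1+1)}\,\1(R_1>\ell)\big]=1+o(w)\,.
\]
Therefore $\P(S_n>x)\le\exp(-n\,w\,(1+o(1)))$ uniformly in $n$. Together with \eqref{eq:upper} this proves \eqref{eq:main2}.\qed

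\end{document}
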